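# Multi-label Submodular Minimization in Almost Linear Time in the Number of Labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known algorithms for minimizing a submodular function of $n$ variables with $\ell$ ordered labels are either nearly linear in $\ell$ and exponential in $n$, or polynomial in $n$ and at least quadratic in $\ell$. We show that this trade-off is unnecessary. For an arbitrary integer-valued submodular function bounded by $M$ and given by an evaluation oracle, we find an exact minimizer deterministically with $O(n^6\ell\log^4\ell\,\log 2M)$ evaluations. A second version runs in total time $\ell^{1+o(1)}\,\mathrm{poly}(n,\log M)$. The exponent of $\ell$ is optimal. As a consequence, Lipschitz submodular functions on $[0,1]^n$ can be minimized to accuracy $\varepsilon$ with $\mathrm{poly}(n)\,\tilde O(1/\varepsilon)$ evaluations, which is also optimal in $\varepsilon$ up to logarithms.

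## 1 Introduction

Aggarwal and Park [2] showed that a submodular function of $n$ variables with $\ell$ ordered labels, also called an $n$-dimensional Monge array, can be minimized with $O(n\ell\log^{n-2}\ell)$ evaluations. To avoid the exponential dependence on $n$, one can apply the encoding of Ishikawa [14] and minimize a set function on $n(\ell-1)$ elements. The best published algorithms then take $\tilde O(n^2\ell^2)$ evaluations [11, 16, 17]. For $n=\log\ell$, for instance, the first bound is superpolynomial and the second is quadratic, while the only evident lower bound is $\Omega(\ell)$. To our knowledge, it has remained open whether an algorithm can be both nearly linear in $\ell$ and polynomial in $n$.

In this paper, we give such an algorithm. For integer values bounded by $M$, it makes $O(n^6\ell\log^4\ell\,\log 2M)$ evaluations (Theorem 4.1), which in the example above is $\ell\,\mathrm{polylog}(\ell)\log 2M$. We then show that the total running time can also be made almost linear in $\ell$ (Theorem 5.1). The function need not be a sum of pairwise or other small terms.

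Our starting point is the encoding that Ajanthan, Hartley and Salzmann [3] introduced to save memory in max-flow. They keep $O(\ell)$ numbers per pair of variables, namely the *lowest-cross-edge* and the total *exit-flow* of each node, and rebuild everything else when it is needed. In our setting there is no graph to compress. We show that lowest-cross-edges can nevertheless describe the nearly optimal labelings of any submodular function, up to a factor $n^2$ in the error. They can also be found with nearly linearly many evaluations.

Two limitations should be noted. The bounds depend on $\log M$. The polynomial factors in $n$ are large, so the results are theoretical, and they improve on $\tilde O(n^2\ell^2)$ only when $\ell$ is a sufficiently large power of $n$ (about $n^4$ for Theorem 4.1).

## 2 Preliminaries

Let $\mathcal L=\{0,\dots,\ell-1\}$ with $\ell\ge2$, and let $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum on $\mathcal L^n$. The energy $E$ is *submodular* if

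$$E(x\wedge y)+E(x\vee y)\le E(x)+E(y)\qquad\text{for all }x,y. \tag{1}$$

A *lattice* is a nonempty set $\mathcal C\subseteq\mathcal L^n$ closed under $\wedge$ and $\vee$. If $a$ and $b$ are its least and greatest elements, its *size* is $\sigma=\sum_i(b_i-a_i)$. Its *range* is $\max_{\mathcal C}E-\min_{\mathcal C}E$. We write $[a,b]=\{x:a\le x\le b\}$ and $d=\lfloor\log_2\ell\rfloor+1$.

### 2.1 Lowest-cross-edges

**Definition 2.1.** A *table* is a family of nondecreasing maps $m_{ij}:\mathcal L\to\mathcal L\cup\{\infty\}$, one for each ordered pair $(i,j)$, including $i=j$. It defines the set

$$\mathcal D(m)=\{x\in\mathcal L^n:\ x_j\ge m_{ij}(x_i)\text{ for all }i,j\}.$$

This set is clearly closed under $\wedge$ and $\vee$. Conversely, given a lattice $\mathcal C$, let $p^i(\lambda)$ be its least element with $i$-th coordinate at least $\lambda$. The *tight table* of $\mathcal C$ is $m_{ij}(\lambda)=p^i(\lambda)_j$, or $\infty$ if $p^i(\lambda)$ does not exist.

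Following Ishikawa, we encode a labeling $x$ by $X_{i:\lambda}=\mathbf 1[x_i\ge\lambda]$, and identify the two. On $\mathcal C$, we have the constants $X_{i:\lambda}=1$ for $\lambda\le a_i$ and $X_{i:\lambda}=0$ for $\lambda>b_i$. The *lower-graph* of $\mathcal C$ has vertical edges and lowest-cross-edges, whose *slacks* are

$$s_{i:\lambda}=X_{i:\lambda}-X_{i:\lambda+1}\quad(a_i\le\lambda\le b_i),\qquad s_{ij:\lambda}=X_{j:m_{ij}(\lambda)}-X_{i:\lambda}\quad(a_i<\lambda\le b_i),$$

where $m$ is the tight table. Let $P$ be the polytope on which all slacks are nonnegative. For $X\in P$ and $\theta\in(0,1]$, define the *level labeling* $x(\theta)$ by $x(\theta)_i=\max\{\lambda:X_{i:\lambda}\ge\theta\}$.

**Lemma 2.1.** *We have $\mathcal C=\mathcal D(m)$ and $P=\mathrm{conv}(\mathcal C)$. The level labelings of $X\in P$ form a chain in $\mathcal C$, and their average over $\theta$ is $X$.*

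*Proof.* If $x\in\mathcal C$, then $p^i(x_i)\le x$ for all $i$, so $x\in\mathcal D(m)$ and its slacks are 0 or 1. If $x\in\mathcal D(m)$, then $x=\bigvee_ip^i(x_i)\in\mathcal C$.

For $X\in P$, nonnegativity of the slacks gives $x(\theta)\in\mathcal D(m)$. These labelings decrease with $\theta$, and $x(\theta)_i\ge\lambda$ exactly when $\theta\le X_{i:\lambda}$. ∎

### 2.2 Separable Bounds

In [3], a flow is summarized by its totals at the nodes, which amount to unary terms. The corresponding object for a general energy is the classical greedy bound [12]. Let $c^0<\dots<c^K$ be a maximal chain of $\mathcal C$, so that $K\le\sigma$. For each $t$, pick a coordinate $i_t$ in which $c^t$ exceeds $c^{t-1}$, and set

$$h(x)=E(c^0)+\sum_{t=1}^K\big(E(c^t)-E(c^{t-1})\big)\,\mathbf 1[x_{i_t}\ge c^t_{i_t}].$$

This function is affine in $X$, so it extends to $P$.

**Lemma 2.2.** *We have $h=E$ on the chain and $h\le E$ on $\mathcal C$.*

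*Proof.* The first claim follows by telescoping. Let $x\in\mathcal C$. By maximality, $(x\wedge c^t)\vee c^{t-1}$ equals $c^t$ if $x_{i_t}\ge c^t_{i_t}$, and equals $c^{t-1}$ otherwise. In the first case, (1) gives

$$E(x\wedge c^t)-E(x\wedge c^{t-1})\ge E(c^t)-E(c^{t-1}).$$

In the second case, $x\wedge c^t=x\wedge c^{t-1}$. Summing over $t$ proves the second claim. ∎

Suppose that $\mathcal C$ has range at most $R$. To **probe** a point $X\in P$, we evaluate $E$ on a maximal chain containing the level labelings of $X$. This takes at most $\sigma+1$ evaluations. With $\beta$ the least value seen so far in $\mathcal C$, including on this chain, the probe returns the *gain* $g=\beta+R-h$. By Lemmas 2.1 and 2.2,

$$g\ge0\text{ on }\mathcal C,\qquad g(X)\le R,\qquad g(z)\ge R+\eta\ \text{ if } z\in\mathcal C\text{ and }E(z)\le\beta-\eta. \tag{2}$$

### 2.3 Our Idea

We maintain a lattice that contains all minimizers, and halve its range in each phase. Only its table is carried from one phase to the next.

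Property (2) allows us to minimize $E$ on any part of this lattice, to within a $1/\mathrm{poly}(n,\log\ell)$ fraction of the range, with $\mathrm{poly}(n,\log\ell)$ probes. We use such approximate solutions to find the lowest-cross-edges of the next lattice, by divide and conquer on the labels. Because the recursion treats one pair of variables at a time, it is never nested across variables. This removes the factor $\log^{n-2}\ell$.

## 3 Encoding the Nearly Optimal Labelings

Let $\mathcal D$ be a lattice, let $E^*=\min_{\mathcal D}E$, and call $\Delta(x)=E(x)-E^*$ the *excess* of $x\in\mathcal D$. Since excesses are nonnegative, (1) gives

$$\Delta(x\wedge y)\le\Delta(x)+\Delta(y),\qquad\Delta(x\vee y)\le\Delta(x)+\Delta(y). \tag{3}$$

**Definition 3.1.** A labeling $y$ is an *$(i,j)$-witness* for $z$ if $y_i\ge z_i$ and $y_j\le z_j$. The *table of a set* $Y$ of labelings is

$$m_{ij}(\lambda)=\min\{y_j:\ y\in Y,\ y_i\ge\lambda\},$$

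where the minimum of the empty set is $\infty$.

**Theorem 3.1.** *Suppose that every labeling in $Y\subseteq\mathcal D$ has excess at most $\delta$, and let $m$ be the table of $Y$. Then $\mathcal D(m)$ consists exactly of the labelings that have an $(i,j)$-witness in $Y$ for every $(i,j)$. Each of them lies in $\mathcal D$ and has excess at most $n^2\delta$.*

*Proof.* The first claim restates the definitions. Let $x\in\mathcal D(m)$ have witnesses $y^{ij}$, and put $w^i=\bigwedge_jy^{ij}$. Then $w^i\le x$ and $w^i_i\ge x_i$. Hence

$$x=\bigvee_i\bigwedge_jy^{ij}\in\mathcal D,$$

and (3) bounds its excess by $n^2\delta$. ∎

It therefore suffices to collect witnesses of small excess for a minimizer that we do not yet know.

## 4 Minimization with Nearly Linearly Many Evaluations

In this section we count only evaluations. The remaining computation is treated in Section 5.

### 4.1 Approximate Minimization

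**Lemma 4.1.** *Let $\mathcal C$ have range at most $R$, and let $0<\eta\le R$. Then $O((R/\eta)\,n\log\ell)$ probes suffice to find $y\in\mathcal C$ with $E(y)\le\min_{\mathcal C}E+\eta$.*

*Proof.* Give every labeling in $\mathcal C$ weight 1. In each step, probe the weighted average of the labelings, and multiply the weight of each $x$ by $g(x)/(R+\eta)$. Stop when the total weight is less than 1, and return the best labeling seen.

By (2), the weights stay nonnegative, and each step multiplies their sum by at most $R/(R+\eta)$. Since $|\mathcal C|\le\ell^n$, we stop within $(1+R/\eta)\,n\ln\ell+1$ steps.

Let $z$ minimize $E$ on $\mathcal C$. If the returned value exceeded $E(z)+\eta$, then by (2) the weight of $z$ would never have decreased. This contradicts the stopping rule. ∎

We denote any procedure with this accuracy by $\mathrm{approx}(\mathcal C,\eta)$.

### 4.2 Finding the Witnesses

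Let $\mathcal D$ have range at most $R$, and set

$$\eta=\frac{R}{2n^2(d+1)}.$$

One call to approx gives a value $e$ with $E^*\le e\le E^*+\eta$.

Fix a pair $(i,j)$. The procedure $\mathrm{cover}(I,a,b,t)$ takes an interval $I$ of labels, labelings $a\le b$ in $\mathcal D$, and a depth $t$. If $I$ is empty, it returns. Otherwise, let $\lambda$ be a median of $I$, and let $I^-$ and $I^+$ be the labels of $I$ below and above $\lambda$. Define

$$\mathcal C_\mu=\{x\in\mathcal D\cap[a,b]:\ x_i\ge\lambda,\ x_j\le\mu\}.$$

We say that $\mu$ *passes* if $\mathcal C_\mu$ is nonempty and $\mathrm{approx}(\mathcal C_\mu,\eta)$ returns a labeling of energy at most $e+(t+1)\eta$. In particular, $\mu=-1$ fails. The procedure continues as follows.

1. If $\ell-1$ fails, call $\mathrm{cover}(I^-,a,b,t+1)$ and return.
2. Otherwise, use bisection to find $\mu$ such that $\mu$ passes and $\mu-1$ fails. This does not require passing to be monotone in $\mu$.
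3. Output the labeling $y$ found for $\mu$. Call $\mathrm{cover}(I^-,a,y,t+1)$ and $\mathrm{cover}(I^+,y,b,t+1)$.

The first call has depth 0, takes $a$ and $b$ to be the extreme elements of $\mathcal D$, and has $I=\{a_i,\dots,b_i\}$. Calls with nonempty $I$ have depth at most $d-1$.

**Lemma 4.2.** *Every output has excess at most $(d+1)\eta$. For each minimizer $z$ of $E$ on $\mathcal D$, some output is an $(i,j)$-witness for $z$.*

*Proof.* An output has energy at most $e+d\eta$, which gives the first claim.

Call an invocation *good* if $z_i\in I$ and some $(i,j)$-witness $u\in\mathcal D\cap[a,b]$ for $z$ has $\Delta(u)\le t\eta$. The first invocation is good, with $u=z$. We show that a good invocation either outputs a witness or makes a good recursive call. Since the recursion is finite, this proves the lemma.

Observe that $\mu$ passes whenever $u\in\mathcal C_\mu$. So if $\ell-1$ fails, then $z_i\le u_i<\lambda$, and the call in step 1 is good. Otherwise, let $\mu$ and $y$ be as in steps 2 and 3. Every $x\in\mathcal C_\mu$ satisfies

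$$E(x)\ge E(y)-\eta. \tag{4}$$

*Case $z_i\ge\lambda$.* Here $u_i\ge\lambda$. Since $\mu-1$ fails, we have $z_j\ge u_j\ge\mu\ge y_j$. If $z_i=\lambda$, then $y$ is a witness. If $z_i>\lambda$, then $u\vee y$ is a witness in $[y,b]$. Moreover $u\wedge y\in\mathcal C_\mu$, so (1) and (4) give $E(u\vee y)\le E(u)+\eta$. The call on $I^+$ is good.

*Case $z_i<\lambda$.* If $y_j\le z_j$, then $y$ is a witness. Otherwise $u_j\le z_j<y_j\le\mu$, so $u\vee y\in\mathcal C_\mu$. Now (1) and (4) give $E(u\wedge y)\le E(u)+\eta$. The labeling $u\wedge y$ is a witness in $[a,y]$, so the call on $I^-$ is good. ∎

### 4.3 Summary

**Algorithm 1.** The input is the table of a lattice $\mathcal D$, a bound $R$ on its range, and an accuracy $\varepsilon$.

```
while R > ε do
    η ← R / (2n²(d+1))
    e ← E(approx(D, η))                          (Sec. 4.1)
    Y ← all outputs of cover, over all (i,j)     (Sec. 4.2)
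    m ← table of Y                               (Sec. 3)
    D ← D(m);  R ← R/2
return any labeling in D
```

The set $Y$ need not be stored. For each output $y$ and each pair $(i,j)$, we record $y_j$ at position $y_i$ and keep the smallest entry. Suffix minima then give the table.

### 4.4 Complexity Analysis

**Theorem 4.1.** *Let $E$ be a real-valued submodular function on a lattice of size $\sigma$ and range at most $R$, and let $0<\varepsilon<R$. Algorithm 1 returns a labeling of excess at most $\varepsilon$ after*

$$O\big(n^5(\sigma+1)\log^4\ell\,\log(2R/\varepsilon)\big)$$

*evaluations. In particular, an integer-valued submodular function on $\mathcal L^n$ with $|E|\le M$, where $M\ge1$, can be minimized exactly with $O(n^6\ell\log^4\ell\,\log 2M)$ evaluations.*

*Proof.* By Lemma 4.2 and Theorem 3.1, each phase produces a sublattice that retains all minimizers and has range at most $n^2(d+1)\eta=R/2$. This proves correctness, and there are $\lceil\log_2(R/\varepsilon)\rceil$ phases.

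Fix a phase and a pair $(i,j)$. The sizes of $[a,y]$ and $[y,b]$ add up to the size of $[a,b]$. Hence the boxes at any one depth have total size at most $\sigma$. There are at most $\sigma+1$ of them, since their intervals $I$ are disjoint.

Each invocation calls approx at most $d+1$ times. By Lemma 4.1, each call makes $O(n^3d^2)$ probes, and a probe costs at most the size of the box plus one. Summing over $d$ depths and $n^2$ pairs gives $O(n^5d^4(\sigma+1))$ evaluations per phase.

For the last claim, take $\varepsilon=1/2$, let $R$ be the least power of two with $R\ge2M$, and use $\sigma<n\ell$. ∎

## 5 Efficient Algorithm

Lemma 4.1 keeps a weight for every labeling, so it takes exponential time. We now replace it by a sequence of flow computations on the lower-graph. Throughout this section $E$ and $R$ are integral, $R/\eta$ is an integer, and $\mathcal C$ is the lattice passed to approx.

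There are two obstacles. A labeling can have $\Omega(\ell)$ edges of positive slack, and the gain can be as large as $\Omega(\ell R)$. We deal with the first by grouping edges into blocks, and with the second by clipping the flow through each block.

### 5.1 Blocks

An edge is *open* at $x\in\mathcal C$ if its slack there is 1. Edges that are never open have slack zero on $P$, and we put them in no block. These include all edges $(ii{:}\lambda)$.

Every remaining vertical edge $(i{:}\lambda)$ forms a block $Q$ by itself. Its *representative* is $q_Q=p^i(\lambda)$, and we set $\tau_Q=s_{i:\lambda}$.

For $i\ne j$, we scan the edges $(ij{:}\lambda)$ in increasing order of $\lambda$. At the current label $\alpha$, let $q$ be the greatest element of $\mathcal C$ with $q_i<\alpha$.

- If $m_{ij}(\alpha)>q_j$, then the edge is never open, and we move to $\alpha+1$.
- Otherwise, the labels $\lambda\ge\alpha$ with $m_{ij}(\lambda)\le q_j$ form a block $Q$. Its *anchor* is $\alpha$ and its representative is $q_Q=q$. We set $\tau_Q=s_{ij:\alpha}+\sum_{\mu\in Q}s_{i:\mu}$ and resume the scan after $Q$.

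Let $\xi(X)$ be the vector of all vertical slacks and all anchor slacks. Its dimension is $N=O(n(\sigma+1))$.

**Lemma 5.1.** *All edges of a block $Q$ are open at $q_Q$, and each has slack at most $\tau_Q$ on $P$. Moreover, $\|\xi\|_1\le n^2$ and $\sum_Q\tau_Q\le2n^2$ on $P$.*

*Proof.* The first claim holds by construction. For an edge $\lambda$ in a block of the pair $(i,j)$ with anchor $\alpha$, telescoping gives

$$s_{ij:\lambda}=s_{ij:\alpha}+\sum_{\alpha\le\mu<\lambda}s_{i:\mu}-\sum_{m_{ij}(\alpha)\le\mu<m_{ij}(\lambda)}s_{j:\mu}. \tag{5}$$

Hence $s_{ij:\lambda}\le\tau_Q$.

Suppose that two anchors $\alpha<\alpha'$ of one pair are open at $x$. Then $x_i<\alpha$, so $x\le q_Q$ for the block $Q$ of $\alpha$. It follows that $m_{ij}(\alpha')\le x_j\le(q_Q)_j$, which puts $\alpha'$ in $Q$, a contradiction.

Thus each labeling has at most one open anchor per pair, and exactly one open vertical edge per variable. Both sums are therefore bounded as claimed on $\mathcal C$, and hence on $P$. ∎

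### 5.2 Flow Reconstruction and Clipping

Set

$$\kappa=\frac{\eta}{8R},\qquad H=\frac{16n^2R^2}{\kappa\eta},\qquad\Lambda=nH.$$

Given $X\in P$, define

$$Z=\sum_Q\frac{\tau_Q(X)}{2n^2}\,q_Q+\Big(1-\sum_Q\frac{\tau_Q(X)}{2n^2}\Big)\,a,$$

which lies in $P$ by Lemma 5.1. We probe $(1-\kappa)X+\kappa Z$ and obtain a gain $g$.

Next we reconstruct a flow from $g$. Linear programming duality for $\min_Pg$ expresses $g$ as this minimum plus a nonnegative combination of slacks. The minimum is nonnegative by (2), and it can be absorbed in the combination because $\sum_\lambda s_{1:\lambda}=1$. So there are multipliers $\phi_f\ge0$ on the edges $f$ of the lower-graph such that

$$g=\sum_Q\sum_{f\in Q}\phi_fs_f\qquad\text{on }P.$$

Call $Q$ *heavy* if $\phi(Q)=\sum_{f\in Q}\phi_f$ exceeds $H$, and *light* otherwise. The *clipped gain* is

$$\tilde g=\sum_{Q\text{ light}}\ \sum_{f\in Q}\phi_fs_f+2R\sum_{Q\text{ heavy}}\tau_Q.$$

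**Lemma 5.2.** *The clipped gain has the following properties.*

1. $\tilde g(X)\le R+\eta/2$.
2. $\tilde g(z)\ge R+\eta$ *whenever $z\in\mathcal C$ and $E(z)\le\beta-\eta$.*
3. $|\tilde g(X')-\tilde g(X'')|\le\Lambda\,\|\xi(X')-\xi(X'')\|_1$ *for all $X',X''\in P$.*

*Proof.* (1) By (2), we have $g(X)\le R/(1-\kappa)\le R+\eta/4$ and $g(Z)\le R/\kappa$. Lemma 5.1 gives $g(q_Q)\ge\phi(Q)$, so

$$\frac{H}{2n^2}\sum_{Q\text{ heavy}}\tau_Q(X)\le g(Z)\le\frac R\kappa.$$

The heavy blocks therefore contribute at most $4n^2R^2/(\kappa H)=\eta/4$ to $\tilde g(X)$. The light blocks contribute at most $g(X)$.

(2) If an edge of a heavy block is open at $z$, then $\tilde g(z)\ge2R\ge R+\eta$. Otherwise $\tilde g(z)\ge g(z)$, and (2) applies.

(3) Use (5) to write $\tilde g$ as a linear form in $\xi$, and note that $2R\le H$. Each block contributes at most $H$ in absolute value to any coefficient. An anchor slack receives a contribution only from its own block.

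A vertical slack $s_{i:\mu}$ receives positive contributions from its own block and from at most one block of each pair $(i,j)$. It receives negative contributions from at most one block of each pair $(j,i)$, because $m_{ji}$ is nondecreasing. All coefficients thus lie in $[-nH,nH]$. ∎

### 5.3 Choosing the Probes

Let $\psi(t)=(t+1/N)\ln(t+1/N)$, and put $\Omega(X)=\sum_{k=1}^N\psi(\xi_k(X))$. With $\gamma=\eta/(8n^2\Lambda^2)$, define

$$F_t=\gamma\sum_{r<t}\tilde g_r-\Omega.$$

In step $t$, we choose $X_t\in P$ with

$$F_t(X_t)\ge\max_PF_t-6n^2\delta,\qquad\text{where }\delta=\frac{\eta^2}{1536\,n^4\Lambda^2}. \tag{6}$$

We then apply Section 5.2 to $X_t$ to obtain $\tilde g_t$.

**Lemma 5.3.** *After $T=O\big(n^{10}(R/\eta)^6\log 2N\big)$ steps, the best labeling seen has energy at most $\min_{\mathcal C}E+\eta$.*

*Proof.* On $P$ we have $\sum_k(\xi_k+1/N)\le2n^2$. Hence $\Omega$ varies by at most $2n^2\ln2N$.

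Since $\psi''(t)=1/(t+1/N)$, the Cauchy–Schwarz inequality shows that the Hessian of $\sum_k\psi(\xi_k)$ in a direction $v$ is at least $\|v\|_1^2/(2n^2)$. So a maximizer $X_t^*$ of $F_t$ satisfies

$$F_t(X)\le F_t(X_t^*)-\frac{\|\xi(X)-\xi(X_t^*)\|_1^2}{4n^2}\qquad\text{for all }X\in P. \tag{7}$$

By (6) and (7), $\|\xi(X_t)-\xi(X_t^*)\|_1\le\eta/(8\Lambda)$. Parts 1 and 3 of Lemma 5.2 then give $\tilde g_t(X_t^*)\le R+5\eta/8$. Using (7) and part 3 once more,

$$\max_PF_{t+1}-\max_PF_t\ \le\ \gamma\,\tilde g_t(X_t^*)+\max_{\rho\ge0}\Big(\gamma\Lambda\rho-\frac{\rho^2}{4n^2}\Big)\ \le\ \gamma\Big(R+\frac{3\eta}4\Big).$$

Let $z$ minimize $E$ on $\mathcal C$, and suppose that the best value after $T$ steps exceeds $E(z)+\eta$. By part 2 of Lemma 5.2,

$$F_{T+1}(z)\ge\gamma T(R+\eta)-\Omega(z).$$

Comparing the two bounds yields $\gamma T\eta/4\le2n^2\ln2N$. Thus $T\le64n^4\Lambda^2\ln(2N)/\eta^2$, and substituting $\Lambda=128\,n^3R^3/\eta^2$ proves the lemma. ∎

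### 5.4 Summary

The efficient algorithm is Algorithm 1 with approx implemented by Section 5.3. Each step computes the point $X_t$, makes one probe, and reconstructs one flow $\phi$. The first and last of these operations reduce to minimum-cost flow, for which we use the following result.

**Fact 5.1** (van den Brand et al. [8]). *A minimum-cost flow in a graph with $k$ edges, whose demands, capacities and costs are integers of absolute value at most $U\ge2$, can be computed deterministically in time $k^{1+o(1)}\log^2U$.*

**Theorem 5.1.** *An integer-valued submodular function on $\mathcal L^n$ with $|E|\le M$ can be minimized exactly by a deterministic algorithm that makes $\ell\,\mathrm{poly}(n,\log\ell)\log2M$ evaluations and takes $\ell^{1+o(1)}\,\mathrm{poly}(n,\log2M)$ additional time.*

*Proof.* Run Algorithm 1 with $\varepsilon=1/2$ and with $R$ a power of two. In every phase $R$ is an integer and $R/\eta=2n^2(d+1)$. By Lemma 5.3, each call to approx takes $\mathrm{poly}(n,\log\ell)$ steps.

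Appendix A shows that a step in a box of size $\sigma$ takes time $(\sigma+1)\,\ell^{o(1)}\,\mathrm{poly}(n,\log2M)$. Summing over the boxes as in Theorem 4.1 gives both bounds. ∎

## 6 Consequences

The exponent of $\ell$ in Theorems 4.1 and 5.1 cannot be improved. The function $E(x)=-\mathbf 1[x_1=\lambda^*]$ is submodular, and finding a uniformly random $\lambda^*$ takes $\Omega(\ell)$ evaluations, even for randomized algorithms.

### 6.1 Continuous Labels

**Corollary 6.1.** *Let $F:[0,1]^n\to\mathbb R$ satisfy (1) and be $L$-Lipschitz in the maximum norm, and let $0<\varepsilon<L$. An $\varepsilon$-approximate minimizer can be found with $O\big(n^6(L/\varepsilon)\log^5(2L/\varepsilon)\big)$ evaluations, and $\Omega(L/\varepsilon)$ evaluations are necessary.*

*Proof.* Restrict $F$ to a uniform grid with $\lceil L/\varepsilon\rceil+1$ labels per variable. This raises the minimum by at most $\varepsilon/2$, and the range is at most $L$. Apply Theorem 4.1 with accuracy $\varepsilon/2$.

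For the lower bound, let $F$ depend only on the first variable, and hide a triangular dip of depth $2\varepsilon$ in one of $\lfloor L/4\varepsilon\rfloor$ disjoint intervals. ∎

### 6.2 Distributive Lattices of Small Width

**Corollary 6.2.** *Consider a given poset with $p\ge2$ elements and width $k$. An integer-valued submodular function on its ideals, bounded by $M$, can be minimized with $O(k^5p\log^4p\,\log2M)$ evaluations.*

*Proof.* By Dilworth's theorem, the poset is a union of $k$ disjoint chains. Represent an ideal by the number of its elements in each chain. This gives a lattice of size $p$ with $k$ variables, and Algorithm 1 evaluates the function only inside this lattice. ∎

## 7 Related Work

Earlier algorithms for this problem rely either on the monotonicity of minimizers or on a reduction to binary variables. We discuss both, and indicate which of our ingredients come from them.

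### 7.1 Methods Based on Monotonicity

Topkis [21] showed that minimizers move monotonically with a parameter. For two variables, the matrix searching algorithm of Aggarwal et al. [1] exploits this to run in $O(\ell)$ time. Aggarwal and Park [2] recurse on the dimension, paying a factor $\log\ell$ for each further variable. These methods apply to arbitrary real values, which our exact bounds do not.

The procedure cover uses the same splitting of a box at a constrained minimizer. It differs in accepting approximate minimizers, which are obtained without recursion on the dimension. That a lattice is determined by its projections to pairs of variables is also classical [20].

### 7.2 Methods Based on Binary Encodings

For pairwise energies, Ishikawa [14] and Schlesinger and Flach [18] reduce the problem to a minimum cut with $O(\ell^2)$ edges per pair of variables. Ajanthan, Hartley and Salzmann [3] reduce the memory to $O(\ell)$ per pair, although their running time remains a high power of $\ell$. The lower-graph, the reconstruction of flows from node totals, and the grouping of a column into blocks are adapted from their work.

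For general energies, the algorithms of Lee, Sidford and Wong [17], Jiang [16], and Ene and Nguyen [11] make nearly quadratically many evaluations in the number $n\ell$ of binary variables. The last of these is strongly polynomial. Bach [7] developed the convex extension by level labelings that underlies our probes. He and Axelrod, Liu and Sidford [5] give approximation algorithms whose cost is polynomial in the inverse accuracy. The latter minimize Lipschitz functions with $\tilde O(n\,\mathrm{poly}(L/\varepsilon))$ evaluations, which is better than Corollary 6.1 in $n$ and worse in $\varepsilon$.

Shrinking a lattice by adding implications goes back at least to Iwata, Fleischer and Fujishige [15]. The meet-and-join argument behind the factor $n^2$ in Theorem 3.1 is the one used to approximate submodular functions by cut functions [6, 10]. The closest work in spirit is that of Graur, Jiang and Sidford [13], who combine entropy regularization, truncation and implications to find a $k$-sparse minimizer with nearly linearly many evaluations times $\mathrm{poly}(k)$. The encoding of a multi-label minimizer need not be sparse, so their result does not apply here.

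Finally, the weight update in Lemma 4.1 is a form of the Prod rule [9]. Lemma 5.3 follows the standard analysis of follow-the-regularized-leader [19], and mixing in the point $Z$ is a form of forced exploration [4].

## 8 Conclusion

We have shown that arbitrary multi-label submodular functions can be minimized in time almost linear in the number of labels and polynomial in the number of variables and the bit length. This determines the optimal exponent of $\ell$. Two questions remain: whether the factor $\log M$ can be removed, and what the best dependence on $n$ is.

## Appendix A: Implementing One Step

Consider a call to approx in a box of size $\sigma$.

**Tight table and blocks.** We find the least element of $\mathcal C$ by starting at the bottom of the box, with the constraint $x_i\ge\lambda$ imposed. While an inequality $x_v\ge m_{uv}(x_u)$ of the table of $\mathcal D$ is violated, we raise $x_v$ by one. Every such move is forced. The set is empty if we leave the box or violate $x_j\le\mu$.

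The greatest element is found symmetrically, by lowering $x_u$. Each move requires rechecking $O(n)$ inequalities.

For a fixed variable, the labelings $p^i(\lambda)$ increase with $\lambda$, so one upward sweep computes them all. One downward sweep computes the greatest elements with $x_i<\lambda$. Hence the tight table, the blocks and their representatives take $O(n^2(\sigma+n))$ time.

**Probes.** Sorting the coordinates of the probed point gives its level labelings. To refine a step $c<c^+$ of this chain, consider the labelings $c\vee p^i(c_i+1)$ for those $i$ with $c_i<c_i^+$. All of them lie below $c^+$, and every $x\in\mathcal C$ with $c<x\le c^+$ lies above one of them. A candidate with the smallest coordinate sum is therefore an immediate successor of $c$. Each step of the maximal chain takes $O(n^2)$ time.

**The regularizer.** Note that $1/\delta$ is an integer of size $\mathrm{poly}(n,\log\ell)$. For $1\le r\le\lceil\delta^{-1}\ln(N+1)\rceil$, let $t_r$ be a multiple of $\delta/N$ within $\delta/N$ of $(e^{r\delta}-1)/N$. Let $c_0$ be a multiple of $\delta$ within $\delta$ of $\psi'(0)$, and define

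$$\tilde\psi(t)=\psi(0)+c_0t+\delta\sum_r\max(0,t-t_r).$$

Consecutive values of $e^{r\delta}$ differ by at least $\delta$. So for $t\in[0,1]$, the number of $r$ with $t_r<t$ is within 2 of $\delta^{-1}\ln(Nt+1)$. Hence $|\tilde\psi'-\psi'|\le3\delta$ almost everywhere on $[0,1]$.

By Lemma 5.1, replacing $\psi$ by $\tilde\psi$ changes $\Omega$ by at most $3n^2\delta$. An exact maximizer of the modified objective therefore satisfies (6).

**Flow computations.** Every slack is a difference of two variables, where constants are measured from a fixed reference node. The modified problem thus optimizes a linear function and terms $\max(0,X_u-X_v-t)$ under difference constraints. This is the linear programming dual of a minimum-cost flow problem with one edge per term and per constraint, which is $(\sigma+1)\,\mathrm{poly}(n,\log\ell)$ edges in all.

Likewise, the multipliers $\phi$ are an optimal flow for the dual of $\min_Pg$, and they can be taken integral. After clearing denominators, all data are integers bounded by $\mathrm{poly}(n,\ell,M)$. Infinite capacities can be replaced by a bound of the same order, so Fact 5.1 applies.

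It remains to recover $X_t$ from an optimal flow. Optimal dual variables are given by the distances in the residual graph from a new source, joined to every node at cost zero. To compute these distances, send one unit from that source to every node at minimum cost, with no capacity limits. Every edge carrying flow lies on a shortest path, and every node is reached by such edges, so a graph search yields the distances. The coordinates of $X_t$ are multiples of $\delta/N$, and so bit lengths do not grow from step to step.

Altogether, a step takes $(\sigma+1)\,\ell^{o(1)}\,\mathrm{poly}(n,\log2M)$ time. ∎
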